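\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[hmargin=1in,vmargin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\mcX}{\mathcal X}
\newcommand{\mcM}{\mathcal M}
\newcommand{\mcC}{\mathcal C}
\newcommand{\mcR}{\mathcal R}
\newcommand{\mcN}{\mathcal N}
\newcommand{\mcA}{\mathcal A}
\newcommand{\pr}{\mathrm{pr}}
\newcommand\indep{\perp\!\!\!\perp}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title{Saturation, identification and sharp bounds under itemwise conditionally independent nonresponse with arbitrary missingness patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the itemwise conditionally independent nonresponse, or no self-censoring, assumption for an arbitrary set of missingness patterns. We show that it assigns exactly one full-data distribution to every positive observed-data density if and only if the set of patterns is closed under taking subsets and no two variables with infinitely many values are ever missing together. For continuous variables and any set of patterns, we give a necessary and sufficient condition for a full-data distribution to exist, and we obtain the identified set of every bounded expectation in closed form. The resulting bounds remain sharp when the full-data density is required to be positive. For categorical variables, computing sharp bounds is NP-hard with only four variables. We illustrate the results with normal models and with dropout.
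\end{abstract}

\section{Introduction}

Inference from incomplete data rests on an assumption linking what was recorded to what was not. Ideally, the assumption is compatible with every distribution of the observed data, and for each of them it singles out one joint distribution of the study variables and their missingness indicators. The model is then nonparametric saturated \citep{Robins97}. \citet{SR17} proposed to assume that each variable is independent of its own indicator given all other variables and indicators. Their Theorems 1 and 2 provide a recursion which, when complete cases occur and its integrals converge, produces one distribution that satisfies this assumption and reproduces the observed data. Those theorems do not say when such a distribution exists, nor what other such distributions there are.

In this article, we take up both questions for an arbitrary set of missingness patterns, with or without complete cases. We split the missing variables of each pattern into two groups, using only the set of patterns. The conditional distribution of the first group given all other variables is identified. For variables of any type, the split gives necessary and sufficient conditions on the patterns for existence and for identification (Theorem~\ref{th:main}). For continuous variables, the assumption has no further consequence for any finite collection of bounded expectations, which gives sharp bounds in closed form (Theorem~\ref{th:cont}). Positivity of the full-data density does not narrow these bounds (Theorem~\ref{th:pos}). For categorical variables the same formulas are valid but not always sharp, and the sharp bounds are NP-hard to compute (Theorem~\ref{th:np}).

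Our results add to a line of work on this assumption, which was introduced independently by \citet{Shpitser16} and is also called no self-censoring. When all patterns have positive probability, uniqueness is known \citep{Shpitser16,Nabi20,Malinsky22}, and the uniqueness statement in Theorem~\ref{th:main}(ii) is a routine extension of it. The closest work on absent patterns is that of \citet{Phung25}, who recover the full-data distribution pattern by pattern from the restrictions in a missing data graph, and that of \citet{Tikka24}, who show that monotone missingness creates identification in some directed graphical models and destroys it in others. On finite sample spaces, \citet{Simas26} treat the recursion of Sadinle and Reiter as a rule for selecting one compatible distribution. To our knowledge, the conditions of Theorem~\ref{th:main}(i) and (iii) and the identified sets have not been obtained before.

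\section{Setup}

Item $X_j$, $j=1,\ldots,p$, takes values in a standard Borel space $\mcX_j$ with a $\sigma$-finite measure $\mu_j$ that is not concentrated at one point. The item is \emph{categorical} if $\mu_j$ is concentrated on finitely many points, and \emph{continuous} if $\mu_j$ has no atoms. Unbounded counts are thus neither. For a set $S$ of items, $x_S$, $\mcX_S$ and $\mu_S$ denote the subvector, product space and product measure, and we drop the subscript when $S$ contains all items. Integration over an empty set of coordinates leaves the integrand unchanged. Nothing below is affected by passing to equivalent measures, so in proofs we may take each $\mu_j$ to be a probability measure, and for a continuous item the Lebesgue measure on $[0,1]$ \citep[Theorem 17.41]{Kechris95}. Statements about functions hold almost everywhere.

Let $M_j=1$ if item $j$ is missing and $M_j=0$ otherwise. We identify a missingness pattern with its set $m$ of missing items, and write $\bar m$ for the complement, $m-j=m\setminus\{j\}$ and $m+j=m\cup\{j\}$. The set $\mcM$ of patterns with positive probability is arbitrary, and the remaining patterns are called \emph{absent}. We say that $\mcM$ is \emph{downward closed} if it contains every subset of each of its members.

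An observed-data density is a family $f=\{f_m(x_{\bar m}):m\in\mcM\}$ with total mass one. As in Theorem 1 of \citet{SR17}, we assume throughout that $f_m>0$ for $m\in\mcM$. A full-data density is a family $g=\{g_m(x):m\in\mcM\}$ of nonnegative functions with total mass one, and $E_g$ denotes expectation under it.

\begin{definition}
A full-data density $g$ is a \emph{fit} of $f$ if $\int g_m\,d\mu_m=f_m$ for all $m\in\mcM$ and, under $g$,
\[
X_j\indep M_j\mid X_{-j},M_{-j}\qquad(j=1,\ldots,p).
\]
The fit is \emph{positive} if $g_m>0$ for all $m\in\mcM$.
\end{definition}

In terms of densities, these independences say that
\begin{equation}\label{eq:ci}
g_m\int g_{m-j}\,d\mu_j=g_{m-j}\int g_m\,d\mu_j\qquad\text{whenever } j\in m\in\mcM \text{ and } m-j\in\mcM .
\end{equation}
That is, on each line along which only $x_j$ varies, $g_m$ and $g_{m-j}$ are proportional or one of them vanishes. If $g_{m-j}>0$, this means that $g_m/g_{m-j}$ is free of $x_j$. The construction of \citet{SR17} gives a positive fit whenever its integrals converge.

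\section{Saturation and identification for arbitrary missingness patterns}

\subsection{The identified part of each pattern}

We first define the split of the missing items.

\begin{definition}
The \emph{core} $\mcC$ consists of the patterns all of whose subsets belong to $\mcM$. For $m\in\mcM$, let
\[
A(m)=\{j\in m: m-j\in\mcC\},\qquad U(m)=m\setminus A(m).
\]
\end{definition}

An item $j\in m$ belongs to $U(m)$ exactly when $m-j$ contains an absent pattern, so
\begin{equation}\label{eq:U}
U(m)=\bigcup_{a\subseteq m,\ a\notin\mcM}(m\setminus a).
\end{equation}
Hence $m\in\mcM$ lies in the core if and only if $U(m)=\emptyset$, and $U(c)\subseteq U(m)$ when $c\subseteq m$. Also, $\mcM$ is downward closed if and only if $\mcC=\mcM$.

For $m\in\mcM$, in order of increasing size, define
\begin{equation}\label{eq:rec}
h_m(x)=\prod_{c\in\mcC,\ c\subsetneq m}e_c(x_{\bar c}),\qquad
Z_m(x_{U(m)},x_{\bar m})=\int h_m\,d\mu_{A(m)},\qquad
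e_m=\frac{f_m}{Z_m}\ \text{ if } m\in\mcC .
\end{equation}
Let $F_m(x_{\bar m})=\{x_{U(m)}:Z_m<\infty\}$, and consider the condition
\begin{equation}\label{eq:C}
F_m(x_{\bar m})\text{ has positive measure, for every } m\in\mcM\text{ and almost every }x_{\bar m}.
\end{equation}
For $m\in\mcC$ this means $Z_m<\infty$, which is what allows the recursion to continue. On $F_m$, the function $q_m=h_m/Z_m$ is a conditional density for $X_{A(m)}$ given all other items.

If \eqref{eq:C} holds, let $\mcR(f)$ be the convex set of full-data densities of the form
\begin{equation}\label{eq:R}
g_m(x)=f_m(x_{\bar m})\,r_m(x_{U(m)}\mid x_{\bar m})\,q_m(x_{A(m)}\mid x_{U(m)},x_{\bar m}),
\end{equation}
where the $r_m$ are arbitrary conditional densities vanishing outside $F_m(x_{\bar m})$. Otherwise let $\mcR(f)$ be empty. For $m\in\mcC$ we have $r_m=1$, and \eqref{eq:R} reduces to $g_m^\circ=\prod_{c\subseteq m}e_c>0$. This is the density of \citet{SR17}, with $e_c=\exp\eta_c$. We shall use the identity
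\begin{equation}\label{eq:key}
h_m=g^\circ_{m-j}\prod_{c\in\mcC,\ j\in c\subsetneq m}e_c\qquad\{j\in A(m)\},
\end{equation}
in which the product is free of $x_j$.

The first lemma recovers a joint density from its full conditionals, in the manner of \citet{Besag74} and, for missing data, \citet{Phung25}.

\begin{lemma}\label{le:outer}
Every fit of $f$ belongs to $\mcR(f)$. If the fit is positive, then $Z_m<\infty$ and $r_m>0$ for all $m\in\mcM$.
\end{lemma}

\begin{proof}
We prove \eqref{eq:C} and \eqref{eq:R} by induction on $|m|$. By the induction hypothesis, $h_m$ is positive and finite, and $g_{m-j}=g^\circ_{m-j}>0$ for $j\in A(m)$. By \eqref{eq:ci} and \eqref{eq:key}, $\psi=g_m/h_m$ is free of each $x_j$ with $j\in A(m)$, and hence of $x_{A(m)}$ by Fubini's theorem. Therefore $\int g_m\,d\mu_{A(m)}=\psi Z_m$, with $0\cdot\infty=0$. This function is finite, so $\psi=0$ outside $F_m$, and its integral over $x_{U(m)}$ is $f_m>0$. Taking $r_m=\psi Z_m/f_m$ gives both claims. For a positive fit $\psi>0$, which gives the last statement.
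\end{proof}

Outside the core, \eqref{eq:ci} imposes nonlinear constraints on the $r_m$. Each involves two patterns whose sizes differ by one, and this lets us satisfy them all at once. Given measurable maps $t_k:\mcX_k\to\{0,1\}$, put
\[
B_m=\{x_{U(m)}: t_k(x_k)\equiv|m|\pmod 2\ \text{ for all }k\in U(m)\}.
\]

\begin{lemma}\label{le:parity}
If $g\in\mcR(f)$ and $r_m$ vanishes outside $B_m$ for every $m\in\mcM\setminus\mcC$, then $g$ is a fit.
\end{lemma}

\begin{proof}
The margins are correct by \eqref{eq:R}, so we check \eqref{eq:ci}. If $j\in A(m)$, then $g_m/g_{m-j}$ is free of $x_j$ by \eqref{eq:R} and \eqref{eq:key}. If $j\in U(m)$ and $m-j\in\mcM$, then $m-j\notin\mcC$, so there is an item $k\in U(m-j)\subseteq U(m)$. As $k\ne j$, the value $t_k(x_k)$ is constant on each line in direction $j$. Since $|m|$ and $|m-j|$ have opposite parities, one of $g_m$ and $g_{m-j}$ vanishes on that line.
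\end{proof}

\subsection{Moving between positive fits}

Call a family $W=(W_m:m\in\mcM)$ of bounded functions on $\mcX$ \emph{admissible} if $W_m-W_{m-j}$ is free of $x_j$ whenever $j\in m\in\mcM$ and $m-j\in\mcM$. Given a positive fit $g$, define recursively
\begin{equation}\label{eq:tilt}
\delta_m(x_{\bar m})=-\log E_g\Big\{\exp\Big(W_m+\sum_{c\subsetneq m}\delta_c\Big)\,\Big|\,x_{\bar m},M=m\Big\},\qquad
g^W_m=g_m\exp\Big(W_m+\sum_{c\subseteq m}\delta_c\Big),
\end{equation}
where the sums run over $c\in\mcM$. We call the $\delta_m$ the \emph{corrections}. This is the sensitivity construction in Section 7 of \citet{SR17}, which we apply to perturbations that preserve the assumption. Let $\mcN(g)$ be the set of fits $g'$ of $f$ for which $\log(g'/g)$ is bounded.

\begin{lemma}\label{le:tilt}
If $W$ is admissible, then $g^W\in\mcN(g)$. For each bounded real function $\phi(X,M)$, the set $\{E_{g'}\phi:g'\in\mcN(g)\}$ is an interval.
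\end{lemma}

\begin{proof}
The corrections are bounded by induction, and $\delta_m$ gives $g^W_m$ the margin $f_m$. Passing from $m-j$ to $m$ adds to the exponent $W_m-W_{m-j}$ and corrections $\delta_c$ with $j\in c$. All of these are free of $x_j$, so \eqref{eq:ci} holds. If $g'\in\mcN(g)$, then $W=\log(g'/g)$ is admissible and its corrections vanish, so $g^W=g'$. The corrections of $sW$ are Lipschitz in $s$ in the supremum norm, again by induction. Hence $s\mapsto E_{g^{sW}}\phi$ joins $E_g\phi$ continuously to $E_{g'}\phi$.
\end{proof}

\subsection{Necessary and sufficient conditions}

\begin{theorem}\label{th:main}
Let $\mcM$ and the types of the items be arbitrary.
\begin{enumerate}
\item[(i)] Every observed-data density has a fit if and only if no set $A(m)$, $m\in\mcM$, contains two noncategorical items.
\item[(ii)] If $\mcM$ is downward closed, then $f$ has a fit if and only if $Z_m<\infty$ for all $m\in\mcM$, and in that case $g^\circ$ is the only fit.
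\item[(iii)] If $\mcM$ is not downward closed, then every $f$ that has a positive fit has two positive fits with different distributions of $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Suppose that each $A(m)$ contains at most one noncategorical item. We show by induction that $Z_m<\infty$. This is clear if $A(m)$ is empty. Otherwise choose $j\in A(m)$ so that the other items of $A(m)$ are categorical. Since $g^\circ_{m-j}$ is integrable, \eqref{eq:key} gives $\int h_m\,d\mu_j<\infty$, and the remaining integrations are finite sums. Now choose maps $t_k$ whose two level sets have positive measure, and let $r_m$ be uniform on $B_m$. Lemma~\ref{le:parity} gives a fit.

Conversely, let $j,k\in A(m)$ be distinct noncategorical items. Then $\emptyset,\{j\},\{k\}\in\mcC$. If $\{j,k\}\in\mcM$, replace $m$ by $\{j,k\}$. In either case, no core pattern strictly contained in $m$ contains both $j$ and $k$. Partition $\mcX_j$ and $\mcX_k$ into sets of positive measure, indexed by $s\ge1$ and $t\ge1$ respectively. Let $\gamma_\emptyset(x_j,x_k)$, $\gamma_{\{j\}}(x_k)$ and $\gamma_{\{k\}}(x_j)$ be probability densities, constant on cells, with cell masses proportional to
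\[
4^{-s}I(s=t)+4^{-s-t},\qquad 2^{-t},\qquad 2^{-s},
\]
respectively. Put $\gamma_{\{j,k\}}=1$ and $f_b=\gamma_{b\cap\{j,k\}}/|\mcM|$ for $b\in\mcM$. The margins of $\gamma_\emptyset$ have masses proportional to $4^{-s}$ and $4^{-t}$, so $e_{\{j\}}\propto2^t$ and $e_{\{k\}}\propto2^s$. By induction in \eqref{eq:rec}, $e_c=1$ for every other nonempty core pattern $c\subsetneq m$. Thus $h_m=e_\emptyset e_{\{j\}}e_{\{k\}}$, and its integral over the cell $(s,s)$ is at least a constant multiple of $4^{-s}2^s2^s=1$. Hence $Z_m$ is identically infinite, and by Lemma~\ref{le:outer} there is no fit.

(ii) Here $\mcC=\mcM$, so $\mcR(f)=\{g^\circ\}$ if all $Z_m$ are finite, and $\mcR(f)$ is empty otherwise. Apply Lemmas~\ref{le:outer} and~\ref{le:parity}.

(iii) Let $g$ be a positive fit, choose maps $t_l$ whose two level sets have positive measure, and put
\[
W_b(x)=-\sum_{a\subseteq b,\ a\notin\mcM}\ \prod_{l\notin a}t_l(x_l)\qquad(b\in\mcM).
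\]
The difference $W_b-W_{b-j}$ contains only terms with $j\in a$, so $W$ is admissible. Let $\delta_c$ be the corrections of $nW$, for a positive integer $n$. By induction on $|c|$, both $W_c$ and $\delta_c$ vanish wherever $t_l(x_l)=0$ for some $l\notin c$.

Consider $G_b=\{x:t_l(x_l)=0\text{ for all }l\in b\}$. On this set $\delta_c=0$ for all $c\subsetneq b$. Also $W_b=0$ there, because each absent $a\subseteq b$ is a proper subset of $b$. Therefore
\[
\exp\delta_b(x_{\bar b})\le 1/\pr_g(G_b\mid x_{\bar b},M=b)<\infty ,
\]
a bound that does not depend on $n$. On $T=\{x:t_l(x_l)=1\text{ for all }l\}$ we have $W_b\le-1$ for each $b\in\mcM\setminus\mcC$, so $g_b^{nW}\to0$ pointwise on $T$. The core patterns have the same densities under all fits. The density of $X$ under $g^{nW}$ thus converges on $T$ to $\sum_{b\in\mcC}g_b$, which is strictly less than $\sum_{b\in\mcM}g_b$. As $T$ has positive measure, some $g^{nW}$ gives $X$ a different distribution than $g$ does.
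\end{proof}

\begin{corollary}\label{co:nps}
Every observed-data density has exactly one fit if and only if $\mcM$ is downward closed and none of its patterns contains two noncategorical items. The same holds with positive fits in place of fits.
\end{corollary}

\begin{proof}
The constant density $f_m=1/|\mcM|$ has the positive fit $g_m=1/|\mcM|$, so downward closure is necessary by (iii). Under downward closure $A(m)=m$ and $g^\circ$ is positive, and the result follows from (i) and (ii).
\end{proof}

The obstruction in (i) is the familiar one that conditional densities may determine a nonintegrable joint function \citep{Arnold89}. It already arises in normal models. Take $p=2$ with all four patterns. Let the complete cases be standard bivariate normal with correlation $\rho\neq0$, and let the recorded value be $N(0,\sigma^2)$ in both partially observed patterns. Then $h_{\{1,2\}}\propto\exp(-x^\top Qx/2)$, where the smallest eigenvalue of $Q$ is $(1+|\rho|)^{-1}+\sigma^{-2}-1$. A fit exists if and only if $\sigma^2<1+1/|\rho|$. For example, there is none when $\rho=0.9$ and $\sigma=1.5$.

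\section{Sharp bounds for continuous variables}\label{sec:cont}

\subsection{The identified set}

For a bounded measurable function $\phi$ on $\mcX\times\mcM$, write $u=x_{U(m)}$ and $y=x_{\bar m}$, and let
\[
\phi_m(u,y)=\int\phi(x,m)\,q_m(x_{A(m)}\mid u,y)\,d\mu_{A(m)}\qquad\{u\in F_m(y)\}.
\]
When $\phi$ is real-valued, put
\begin{equation}\label{eq:bounds}
\Phi^-_m=\int f_m(y)\essinf_{u\in F_m(y)}\phi_m(u,y)\,d\mu_{\bar m},\qquad
\Phi^+_m=\int f_m(y)\esssup_{u\in F_m(y)}\phi_m(u,y)\,d\mu_{\bar m},
\end{equation}
and $\Phi^\pm=\sum_{m\in\mcM}\Phi^\pm_m$. By Lemma~\ref{le:outer}, every fit satisfies $\Phi^-\le E_g\phi\le\Phi^+$, whatever the types of the items.

\begin{theorem}\label{th:cont}
Suppose that the items in $\bigcup_{m\in\mcM}U(m)$ are continuous. For every bounded measurable $\phi:\mcX\times\mcM\to\mathbb R^d$,
\[
\{E_g\phi: g\text{ is a fit of }f\}=\{E_g\phi:g\in\mcR(f)\}.
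\]
In particular, $f$ has a fit if and only if \eqref{eq:C} holds. In that case, for $d=1$, the identified set is an interval with endpoints $\Phi^-$ and $\Phi^+$.
\end{theorem}

The remaining items, which include any fully observed covariates, may be of any type. The proofs in this section use the fine structure of a continuous variable in place of randomization, an idea that goes back to \citet{DWW51}. For $0<\tau<1$, let $\omega^N(z)$ be the indicator that the fractional part of $Nz$ is less than $\tau$, and let $\pi$ denote the law of independent Bernoulli$(\tau)$ variables. For $H$ integrable on $[0,1]^S$ and $\omega\in\{0,1\}^S$,
\begin{equation}\label{eq:osc}
\int H(x_S)\,I\{\omega^N(x_k)=\omega_k\text{ for all }k\in S\}\,dx_S\to\pi(\omega)\int H(x_S)\,dx_S\qquad(N\to\infty).
\end{equation}
This form of Fej\'er's lemma is immediate for indicators of boxes, and extends by density in $L^1$.

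\begin{proof}[Proof of Theorem~\ref{th:cont}]
One inclusion is Lemma~\ref{le:outer}. For the other, fix $g\in\mcR(f)$. For $m\in\mcM\setminus\mcC$ and an open ball $O\subset\mathbb R^d$ with rational centre and radius, let
\[
D(y)=\{u:r_m(u\mid y)>0,\ \phi_m(u,y)\in O\}.
\]
Let $v(y)$ be the Lebesgue measure of $D(y)$, and let $v_t(y)$ be that of $D(y)\cap B_m$ for the maps $t=(t_k)$. We first find $t$ such that, for all $m$ and $O$ and almost every $y$, $v(y)>0$ implies $v_t(y)>0$.

The families $t$ form a complete metric space under the distance $\sum_k\|t_k-t_k'\|_1$, and this distance bounds $|v_t(y)-v_{t'}(y)|$. Fix $m$, $O$ and a positive integer $n$, and consider the set of $t$ such that $\mu_{\bar m}(v>0,\,v_t=0)<1/n$. It is open, because any such $t$ also satisfies $\mu_{\bar m}(v>0,\,v_t\le\varepsilon)<1/n$ for some $\varepsilon>0$. To see that it is dense, take any $t$ and, for $k\in U(m)$, reset $t_k(x_k)$ to the parity of $|m|$ wherever $\omega^N(x_k)=1$. The resulting $t^N$ is within $p\tau$ of $t$, and $\liminf_Nv_{t^N}(y)\ge\tau^{|U(m)|}v(y)$ by \eqref{eq:osc}. So $t^N$ belongs to the set for large $N$. Baire's theorem gives a $t$ in all these countably many sets, as required.

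For almost every $y$, the images under $\phi_m(\cdot,y)$ of the measures $r_m(u\mid y)\,du$ and $I(u\in B_m)r_m(u\mid y)\,du$ now charge the same rational balls. They therefore have the same compact support $K$. The mean of the first lies in the relative interior of the convex hull of $K$. Moreover, if a finite measure $\nu$ has compact support $K$, every point of that relative interior is the mean of a probability measure proportional to $\exp(\theta^\top z)\nu(dz)$ \citep[Theorem 9.2]{BN78}. Hence there is $\theta(y)$ such that the conditional density
\[
r'_m(u\mid y)\propto I(u\in B_m)\,r_m(u\mid y)\exp\{\theta(y)^\top\phi_m(u,y)\}
\]
gives $\phi_m(\cdot,y)$ the same mean as $r_m(\cdot\mid y)$ does. The pairs $(y,\theta)$ with this property form a Borel set, so $\theta(y)$ can be chosen measurably by the Jankov--von Neumann selection theorem \citep[Theorem 18.1]{Kechris95}. Replacing each $r_m$ by $r'_m$ preserves $E_g\phi$, and gives a fit by Lemma~\ref{le:parity}.

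Finally, let $d=1$. The identified set is an interval because $\mcR(f)$ is convex. Taking $r_m(\cdot\mid y)$ uniform on the part of $F_m(y)$ where $\phi_m$ is within $\varepsilon$ of its essential supremum gives $E_g\phi\ge\Phi^+-\varepsilon$. The lower endpoint is treated likewise.
\end{proof}

\subsection{Sharpness under positivity}

The fits just constructed make many of the constraints \eqref{eq:ci} vacuous, by giving neighbouring patterns disjoint supports. One might hope for tighter bounds by excluding such fits. We now show that nothing is gained.

\begin{theorem}\label{th:pos}
Suppose that the items in $\bigcup_{m\in\mcM}U(m)$ are continuous, that $g$ is a positive fit of $f$, and that $\phi$ is bounded and real-valued. Every number strictly between $\Phi^-$ and $\Phi^+$ equals $E_{g'}\phi$ for a positive fit $g'$ such that $g'/g$ is bounded away from zero and infinity.
\end{theorem}

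In particular, if the probabilities $\pr(M=m\mid X)$, $m\in\mcM$, are bounded away from zero under $g$, the same is true under $g'$.

\begin{proof}
Write $\Phi_b(g)=\int\phi(x,b)g_b\,d\mu$. We shall prove that, for any positive fit $g$, any $m\in\mcM\setminus\mcC$ and any $\varepsilon>0$, there is $g'\in\mcN(g)$ with
\begin{equation}\label{eq:claim}
\Phi_m(g')>\Phi_m^+-\varepsilon,\qquad |\Phi_b(g')-\Phi_b(g)|<\varepsilon\quad(b\in\mcM,\ b\not\supseteq m).
\end{equation}
This suffices. Indeed, apply \eqref{eq:claim} to the patterns outside the core in order of nondecreasing size. Each application changes the terms already treated by less than $\varepsilon$, and $\Phi_b=\Phi^+_b$ under every fit when $b\in\mcC$. Thus the supremum of $E_{g'}\phi$ over $\mcN(g)$ is $\Phi^+$. Replacing $\phi$ by $-\phi$ gives the infimum, and Lemma~\ref{le:tilt} gives the values in between.

Fix $m$, write $U=U(m)$, and let $\mcA$ be the set of absent subsets of $m$. Below, $b$ and $c$ denote members of $\mcM$.

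\smallskip
\emph{Step 1: a target for pattern $m$.} For each $y$, let $\prod_{k\in U}Q_k(y)$ be the first dyadic cube of side $2^{-n}$ on which the average of $\phi_m(\cdot,y)$ under $r_m(\cdot\mid y)$ is largest. Since $r_m>0$, martingale convergence shows that this average tends to $\esssup_u\phi_m(u,y)$ as $n\to\infty$. Put $\theta_k(x_k,y)=\kappa I\{x_k\in Q_k(y)\}$, and let $g^*_m$ be $g_m\exp(\sum_{k\in U}\theta_k)$, multiplied by the function of $y$ that gives it the margin $f_m$. By dominated convergence we can fix $n$, and then $\kappa$, so large that
\begin{equation}\label{eq:target}
\int\phi(x,m)g_m^*\,d\mu>\Phi_m^+-\varepsilon/2 .
\end{equation}

\emph{Step 2: auxiliary labels.} Enlarge each item $k\in U$ to a pair $(X_k,\omega_k)$, where the label $\omega_k\in\{0,1\}$ is missing exactly when $X_k$ is. The density $g_b(x)\pi(\omega)$ is a positive fit of its own observed-data density in the enlarged problem. We take $\tau<1/(2p)$. All $O(\tau)$ terms below are uniform in $x$, $\omega$ and the parameter $\lambda$ introduced next.

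If $a\subseteq m$ contains a member of $\mcA$, then $m\setminus a\subseteq U$ by \eqref{eq:U}, and we put $P_a=\prod_{l\in m\setminus a}\omega_l$. Define
\[
W_b(\omega)=\sum_{a\in\mcA,\ a\subseteq b}\Big(P_a-\sum_{k\in m\setminus b}P_{a+k}\Big).
\]
Passing from $b-j$ to $b$ adds terms with $j\in a$ and, if $j\in m$, removes terms $P_{a+j}$. None of these involves $\omega_j$, so $W$ is admissible. Apply \eqref{eq:tilt} with $\lambda W$, where $\lambda>0$. As $W$ involves only the labels, the result has the form $\tilde g_b(x,\omega)=g_b(x)\pi_b(\omega)$, where $\pi_b$ is a probability mass function under which $\omega_{U\setminus b}$ still has law $\pi$.

For $c\subsetneq m$, let $S_c$ be the event that $\omega_l=1$ for some $l\in U\cap c$. We have $W_c\le0$, because $m\setminus c$ is nonempty and $P_{a+k}\ge P_a$. We also have $W_c=0$ outside $S_c$: each absent $a\subseteq c$ omits some $l\in c$, and $\omega_l$ is a factor of all the terms indexed by $a$. Hence the conditional mean of $\exp(\lambda W_c)$ under $\pi$, given $\omega_{U\setminus c}$, lies in $[1-p\tau,1]$. By induction the corrections $\delta_c$, $c\subsetneq m$, are $O(\tau)$, and consequently
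\begin{equation}\label{eq:rare}
\pi_c(S_c\mid\omega_{U\setminus c})=O(\tau)\qquad(c\subsetneq m).
\end{equation}
For pattern $m$ itself, $\pi_m\propto\pi\exp\{\lambda\sum_{a\in\mcA}P_a+O(\tau)\}$. By \eqref{eq:U}, $\sum_{a\in\mcA}P_a$ is maximal only when all labels equal one. We may therefore choose $\lambda=\lambda(\tau)$ so that
\begin{equation}\label{eq:sure}
\pi_m(1,\ldots,1)\ge1-\tau .
\end{equation}

\emph{Step 3: moving pattern $m$ to its target.} By \eqref{eq:U}, for each $k\in U$ there is $a_k\in\mcA$ with $k\notin a_k$. Define
\[
V_b(x,\omega)=\sum_{k\in U:\ a_k\subseteq b}P_{a_k}\,\theta_k(x_k,x_{\bar m}).
\]
Passing from $b-j$ to $b$ adds terms with $j\in a_k\subseteq m$, which involve neither $x_j$ nor $\omega_j$. So $V$ is admissible, and $|V|\le p\kappa$. Let $\hat g=\tilde g^V$.

For $c\subsetneq m$, the function $V_c$ vanishes outside $S_c$, for the same reason as $W_c$. By \eqref{eq:rare} and induction, the new corrections for these patterns are $O(\tau)$. When all labels equal one, $V_m=\sum_k\theta_k$. Together with \eqref{eq:sure}, this gives $\sum_\omega\hat g_m(x,\omega)=g_m^*(x)\{1+O(\tau)\}$.

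Now let $b\not\supseteq m$. If $b$ contains no member of $\mcA$, then $V_c=0$ for all $c\subseteq b$, and $\hat g_b=\tilde g_b$. Otherwise pick $l\in m\setminus b$, which lies in $U$ by \eqref{eq:U}. For each $c\subseteq b$, the label $\omega_l$ is observed in pattern $c$ and is a factor of $V_c$. By induction, the corrections for these patterns vanish where $\omega_l=0$. So $\hat g_b=\tilde g_b$ except on $\{\omega_l=1\}$, to which both give mass at most $\tau$. In either case $|\Phi_b(\hat g)-\Phi_b(g)|\le2\tau\|\phi\|_\infty$, where $\Phi_b(\hat g)$ is computed after summing over the labels. In view of \eqref{eq:target}, we can fix $\tau$ so small that $\hat g$ satisfies the inequalities \eqref{eq:claim}.

\smallskip
\emph{Step 4: removing the labels.} The family $R_b(x,\omega)=\log[\hat g_b(x,\omega)/\{g_b(x)\pi(\omega)\}]$ is bounded and admissible in the enlarged problem. Since $\hat g$ and $g\pi$ have the same observed-data density,
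\begin{equation}\label{eq:norm}
\sum_{\omega_{U\cap b}}\pi(\omega_{U\cap b})\,E_g\{\exp R_b(X,\omega)\mid x_{\bar b},M=b\}=1
\end{equation}
for each of the finitely many values of $\omega_{U\setminus b}$. Let $R^N_b(x)$ be $R_b(x,\omega)$ evaluated at $\omega_k=\omega^N(x_k)$, $k\in U$. Then $R^N$ is admissible in the original problem and is bounded uniformly in $N$, as are its corrections. By \eqref{eq:osc} and \eqref{eq:norm}, $E_g(\exp R_b^N\mid x_{\bar b},M=b)\to1$ for almost every $x_{\bar b}$. By induction and dominated convergence, the corrections of $R^N$ tend to zero almost everywhere. A further application of \eqref{eq:osc} gives
\[
\Phi_b(g^{R^N})\to\sum_\omega\pi(\omega)\int\phi(x,b)\,g_b(x)\exp R_b(x,\omega)\,d\mu=\Phi_b(\hat g).
\]
For large $N$, the fit $g'=g^{R^N}\in\mcN(g)$ satisfies \eqref{eq:claim}.
\end{proof}

\section{Sharp bounds for categorical variables}

It is natural to ask whether \eqref{eq:bounds}, or some other tractable formula, gives sharp bounds for all types of items. It does not, and no formula computable in polynomial time does unless $\mathrm P=\mathrm{NP}$. In this section we use counting measures and abbreviate $\{1,2\}$ by $12$, and so on.

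\begin{theorem}\label{th:np}
Let $p=4$, let all items be categorical, and let $\mcM=\{\emptyset,12,123,124\}$. Let $f$ give each pattern probability $1/4$, with uniformly distributed observed values. Given the table of a function $\phi:\mcX\to\{0,1,2,3\}$, it is NP-hard to decide whether the supremum of $E_g\phi(X)$ over all fits equals $\Phi^+$. The same holds for the supremum over positive fits.
\end{theorem}

\begin{proof}
We reduce from satisfiability of formulas with three distinct variables in each clause \citep{GJ79}. Let $\mcX_1=\{\mathrm T,\mathrm F,1,2,3,*\}$ and $\mcX_2=\{0,1\}$. Let $\mcX_3$ consist of $*$ and the clauses $c$, and let $\mcX_4$ consist of $*$ and the variables $v$. Put
\[
D(*,*)=\{*\},\qquad D(*,v)=\{\mathrm T,\mathrm F\},\qquad D(c,*)=\{1,2,3\}.
\]
If $v$ occurs in position $i$ of $c$, let $D(c,v)=\{i,s\}$, where $s$ is the truth value of $v$ that makes this literal false. Otherwise let $D(c,v)=\{*\}$. Define
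\[
\phi(x)=I\{x_1\in D(x_3,x_4),\ x_2=0\}\,\{1+I(x_3=*)+I(x_4=*)\}.
\]
The table has polynomial size. All the sets $A(m)$ are empty, so a fit attains $\Phi^+$ exactly when the missing values almost surely maximize $\phi$ given the observed values.

Suppose that either supremum equals $\Phi^+$. The set of fits is compact, so some fit $g$ attains $\Phi^+$. In pattern $123$ with $x_4=v$, all the mass is at $x_2=0$, $x_3=*$ and $x_1\in\{\mathrm T,\mathrm F\}$. Choose a value $s(v)$ of $x_1$ that has positive mass. Likewise, in pattern $124$ with $x_3=c$, all the mass is at $x_2=0$, $x_4=*$, and we choose $i(c)\in\{1,2,3\}$ with positive mass. Equation \eqref{eq:ci} in directions $3$ and $4$ gives
\[
g_{12}\{s(v),0,c,v\}=g_{12}\{i(c),0,c,v\}=0
\]
for all clauses $c$ and variables $v$. But $g_{12}(\cdot,0,c,v)$ charges $D(c,v)$, so $D(c,v)\ne\{i(c),s(v)\}$. Taking $v$ in position $i(c)$ of $c$, we see that the assignment $s$ satisfies $c$.

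Conversely, let $s$ be a satisfying assignment, and let $i(c)$ be the position of a true literal in $c$. Put $d(*,*)=*$, $d(*,v)=s(v)$ and $d(c,*)=i(c)$, and choose $d(c,v)$ in the nonempty set $D(c,v)\setminus\{i(c),s(v)\}$. In each incomplete pattern, set any missing $X_3$ or $X_4$ to $*$, and then set $X_1=d(X_3,X_4)$ and $X_2=0$. The resulting $g$ attains $\Phi^+$. Since $d(c,x_4)\neq d(*,x_4)$ for all clauses $c$, on each line in direction $3$ charged by $g_{123}$ both $g_{123}$ and $g_{12}$ charge exactly the point with $x_3=*$. The same argument applies in direction $4$, so $g$ is a fit.

It remains to approximate $g$ by positive fits. Replace $g_{12}$, the $x_{-3}$ margin of $g_{123}$ and the $x_{-4}$ margin of $g_{124}$ by their mixtures, with weight $\varepsilon$, with uniform tables of the same mass. Complete these two margins with the conditional distributions of $X_3$ and of $X_4$, respectively, under the new $g_{12}$. This gives positive fits. They converge to $g$ as $\varepsilon\to0$, because $g_{12}$ charges all the lines considered in the previous paragraph.
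\end{proof}

\section{Monotone missingness patterns and designs without complete cases}

Under dropout with $p\ge2$ waves, $\mcM$ consists of $\emptyset$ and the sets $\{t,\ldots,p\}$, $t=1,\ldots,p$. The core is $\{\emptyset,\{p\}\}$. By Theorem~\ref{th:main}(iii), the distribution in Section 6 of \citet{SR17} is one of several fits, which disagree about the distribution of $X$. Our results measure the disagreement. We have $A(\{p-1,p\})=\{p-1\}$, and $A(m)=\emptyset$ whenever $|m|\ge3$. For continuous measurements, the sharp bounds therefore treat the subjects as follows. Those who miss only the last wave have an identified distribution. For those who miss two waves, the conditional distribution of $X_{p-1}$ given the other measurements is taken from $g^\circ_{\{p\}}$, and $X_p$ is unrestricted. For those who miss three or more waves, the bounds are the worst-case bounds of \citet{Manski03}, which use no assumption at all.

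For example, take $p=2$. Let the complete cases be standard bivariate normal with correlation $\rho$, and let $X_1$ be standard normal among those who miss only the second wave. Missingness completely at random gives a positive fit, and $q_{\{1,2\}}$ is the $N(\rho x_2,1-\rho^2)$ density. If $\rho=0$, then $\pr(X_1\le0\mid M_1=M_2=1)=1/2$ under every fit. If $\rho\neq0$, Theorem~\ref{th:pos} shows that this probability takes every value in $(0,1)$ over positive fits.

If there are no complete cases, then the core and all the sets $A(m)$ are empty. For continuous items the assumption then never improves on the worst-case bounds, even if all the other $2^p-1$ patterns occur.

\section{Some cautions on the scope of the results}

All our statements concern populations, so an absent pattern is one of probability zero, not merely one unseen in a sample. We have kept the requirements of \citet{SR17} that densities exist and that the observed-data densities are positive, and we do not cover structural zeros within a pattern. Theorem~\ref{th:main} and Corollary~\ref{co:nps} hold for all types of items. For an individual $f$, however, when some $U(m)$ contains an item with atoms, our arguments show only that \eqref{eq:C} is necessary for a fit and that finiteness of all the $Z_m$ is sufficient. Finally, Theorem~\ref{th:pos} concerns one expectation at a time, and it does not fix the lower bound on the pattern probabilities. A numerical lower bound specified in advance is an additional assumption, and may narrow the interval.

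\begin{thebibliography}{99}

\bibitem[Arnold and Press(1989)]{Arnold89}
Arnold, B.~C. and Press, S.~J. (1989). Compatible conditional distributions. \emph{J. Am. Statist. Assoc.}, 84:152--156.

\bibitem[Barndorff-Nielsen(1978)]{BN78}
Barndorff-Nielsen, O. (1978). \emph{Information and Exponential Families in Statistical Theory}. Wiley.

\bibitem[Besag(1974)]{Besag74}
Besag, J. (1974). Spatial interaction and the statistical analysis of lattice systems. \emph{J. R. Statist. Soc.} B, 36:192--236.

\bibitem[Dvoretzky et~al.(1951)]{DWW51}
Dvoretzky, A., Wald, A., and Wolfowitz, J. (1951). Elimination of randomization in certain statistical decision procedures and zero-sum two-person games. \emph{Ann. Math. Statist.}, 22:1--21.

\bibitem[Garey and Johnson(1979)]{GJ79}
Garey, M.~R. and Johnson, D.~S. (1979). \emph{Computers and Intractability}. Freeman.

\bibitem[Kechris(1995)]{Kechris95}
Kechris, A.~S. (1995). \emph{Classical Descriptive Set Theory}. Springer.

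\bibitem[Malinsky et~al.(2022)]{Malinsky22}
Malinsky, D., Shpitser, I., and Tchetgen~Tchetgen, E.~J. (2022). Semiparametric inference for nonmonotone missing-not-at-random data: the no self-censoring model. \emph{J. Am. Statist. Assoc.}, 117:1415--1423.

\bibitem[Manski(2003)]{Manski03}
Manski, C.~F. (2003). \emph{Partial Identification of Probability Distributions}. Springer.

\bibitem[Nabi et~al.(2020)]{Nabi20}
Nabi, R., Bhattacharya, R., and Shpitser, I. (2020). Full law identification in graphical models of missing data: completeness results. In \emph{Proc. 37th Int. Conf. Machine Learning}. arXiv:2004.04872.

\bibitem[Phung et~al.(2025)]{Phung25}
Phung, T., Reese, K., Shpitser, I., and Bhattacharya, R. (2025). Recursive equations for imputation of missing not at random data with sparse pattern support. arXiv:2507.16107.

\bibitem[Robins(1997)]{Robins97}
Robins, J.~M. (1997). Non-response models for the analysis of non-monotone non-ignorable missing data. \emph{Statist. Med.}, 16:21--37.

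\bibitem[Sadinle and Reiter(2017)]{SR17}
Sadinle, M. and Reiter, J.~P. (2017). Itemwise conditionally independent nonresponse modelling for incomplete multivariate data. \emph{Biometrika}, 104:207--220. arXiv:1609.00656.

\bibitem[Shpitser(2016)]{Shpitser16}
Shpitser, I. (2016). Consistent estimation of functions of data missing non-monotonically and not at random. In \emph{Advances in Neural Information Processing Systems 29}, pages 3144--3152.

\bibitem[Simas et~al.(2026)]{Simas26}
Simas, A.~B., Wallin, J., and Xiong, Z. (2026). A formulation of missing data models in two distribution spaces. arXiv:2612.38420.

\bibitem[Tikka and Karvanen(2024)]{Tikka24}
Tikka, S. and Karvanen, J. (2024). Monotone missing data: a blessing and a curse. arXiv:2411.03848.

\end{thebibliography}

\end{document}
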